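\documentclass[a4paper, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msB}{\mathscr{B}}
\newcommand{\msC}{\mathscr{C}}
\newcommand{\msF}{\mathscr{F}}
\newcommand{\msK}{\mathscr{K}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\Rpos}{\R_{>0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\brk}[1]{\langle#1\rangle}
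\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{A short proof of the zeta value formula for Shintani-Barnes cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Bekki's theorem that the Shintani-Barnes cocycle for $SL_g(\Z)$ specializes to the values at $2,3,4,\dots$ of the partial zeta functions of every number field $F$ of degree $g$.
Our strategy is to arrange the simplices over which Bekki integrates into one smooth family parametrized by $(F\otimes\R)^{\times}$. The specialization map is then a pull-back followed by integration along the fibers, and it can be computed with a partition of unity.
This removes from the proof the theory of Stein manifolds, the combinatorics of perturbed cones, the general Hurwitz formula, and the comparison theorem for rational and singular chains.
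\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hecke~\cite{Hecke} obtained zeta functions of number fields by integrating Eisenstein series over tori. Eisenstein cocycles are a cohomological form of this idea. For totally real fields they have been constructed in several ways, by Sczech~\cite{Sczech}, Nori~\cite{Nori}, Solomon~\cite{Solomon}, Hill~\cite{Hill}, Charollois-Dasgupta-Greenberg~\cite{CDG}, Beilinson-Kings-Levin~\cite{BKL}, and Bannai-Hagihara-Yamada-Yamamoto~\cite{BHYY}, among others.

Building on \cite{BHYY}, \cite{CDG}, and the work of Vlasenko-Zagier~\cite{VZ}, Bekki~\cite{Bekki} found a cocycle which applies to number fields of every signature. The purpose of this paper is to prove his theorem, in its full generality, by a simpler method.

\subsection{Shintani-Barnes cocycles}

Let $g,k\geq 1$. Bekki's cocycle is made of the series
\[
\psi^Q_{kg,I}(y)=\sgn(I)\sum_{x\in C_I^Q\cap\Z^g\setminus\{0\}}\frac{1}{\brk{x,y}^{g+kg}},
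\]
where $C_I$ is the cone spanned by a $g$-tuple $I$ of rational vectors, and $C_I^Q$ is its perturbation by a matrix $Q$ with irreducible characteristic polynomial. His main results \cite[Theorems 6.2.5 and 8.3.2]{Bekki} are the following.
\begin{enumerate}
\item These series define a class $[\Psi_{kg}]\in H^{g-1}(\Yo,SL_g(\Z),\msF_{kg}^{\Xi})$ in the equivariant cohomology of a sheaf on $\Yo=\{y\in\C^g\mid \re y\neq0\}$.
\item Let $F$ be a number field of degree $g$, let $\mcO\subset F$ be an order, let $\mfa$ be a proper fractional $\mcO$-ideal, and let $\chi:F_{\R}^{\times}\to\Z$ be continuous. There is a specialization map
\[
H^{g-1}(\Yo,SL_g(\Z),\msF_{kg}^{\Xi})\longrightarrow H^{g-1}(F_{\R}^{\times}/\mcO_+^{\times},\C)\longrightarrow\C,
\]
defined by integration over simplices spanned by eigenvectors of $\tp{Q}$, which sends $[\Psi_{kg}]$ to
\[
\pm\frac{\sqrt{D_{\mcO}}\,N\mfa\,(k!)^g}{(g+gk-1)!}\,\zeta_{\mcO}(\bm{\varepsilon}^{k+1}\chi,\mfa^{-1},k+1).
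\]
\end{enumerate}
We prove these as Theorem~\ref{thm:class} and Theorem~\ref{thm:main}, with the same class, the same specialization map (Remark~\ref{rmk:compare}), and the exact sign.

\subsection{The method}

The proof in \cite{Bekki} has three long parts. The equivariant cohomology is identified with \v{C}ech cohomology, by means of pseudoconvexity and Cartan's Theorem~B. The sets $C_I^Q$ are analyzed, and the cocycle relation is reduced to a result of Yamamoto~\cite{Yamamoto}. Finally, a complex of rational simplices is shown to be quasi-isomorphic to the singular chain complex of $F_{\R}^{\times}$.

We replace most of this by the single map
\[
m:F_{\R}^{\times}\times\Delta^{g-1}\longrightarrow\Yo,\qquad m(x,t)=\sum_{i=1}^g \frac{t_i}{\tau_i(x)}\,w^{(i)},
\]
where the $\tau_i$ are the embeddings of $F$ and the $w^{(i)}$ are eigenvectors of $\tp{Q}$. It is used as follows.
\begin{itemize}
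\item Pulling back by $m$ and integrating over $\Delta^{g-1}$ defines the specialization directly on sheaf cohomology. So we never need to know that every class comes from a \v{C}ech cocycle.
\item The relevant integrals are locally constant in $x$, and $\brk{x,m(x,t)}=1$. So the term of a lattice point $v$ can be computed at $x=v$, where its denominator disappears.
\item A partition of unity on $F_{\R}^{\times}$ turns \v{C}ech cocycles into differential forms. Dually, it turns singular cycles into cycles with rational vertices and real coefficients, by an explicit formula.
\end{itemize}
Two identities between cones remain: the cocycle relation, and a weighted version of Shintani's decomposition~\cite{Shintani}. We obtain both almost everywhere by integrating test forms, and one short lemma extends them to every point.

The sheaves, the cocycle, the exponential perturbation, and the idea of integrating over simplices of eigenvectors are all Bekki's. So is the Taylor expansion in Lemma~\ref{lem:pert}, cf.\ \cite[Lemma 5.2.3]{Bekki}; the passage from generic points to all points by a perturbation appears earlier in \cite{Yamamoto} and \cite{CDG}, and goes back to Colmez. The forms $\varphi_I$ of Section~\ref{subsect:pou} are those of Weil~\cite{Weil} and Whitney~\cite{Whitney}. Signed fundamental domains were obtained by topological methods in \cite{DF}, \cite{CDG}, \cite{EF}, and \cite[Proposition 8.2.1]{Bekki}. For totally real fields, a short integral formula of Hecke type which involves no cocycle is given in \cite{Bekki2}, and Shintani cocycles are compared with de Rham classes in \cite{MB}. Our proofs use none of the results on cones or cocycles in these papers.

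\subsection{Structure of the paper}

Section~\ref{sect:prelim} introduces the sheaves and states the homological algebra that we use. Section~\ref{sect:cocycle} constructs the cocycle. In Section~\ref{sect:int} we define the integral map by means of $m$, and in Section~\ref{sect:spec} we compute the specialization.

\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Convention.}
\begin{itemize}
\item We write $\brk{x,y}=\tp{x}y$ for $x,y\in\C^g$, and $X=\Q^g\setminus\{0\}$.
\item For a tuple $J=(\alpha_0,\dots,\alpha_q)$, we denote by $J^{(i)}$ the tuple with $\alpha_i$ deleted. For $I\in X^g$, we denote by $\sgn(I)\in\{0,\pm1\}$ the sign of $\det I$.
\item We put $\Delta=\{t\in\R_{\geq0}^g\mid t_1+\dots+t_g=1\}$, oriented by $dt=dt_2\wedge\dots\wedge dt_g$.
\item The affine singular simplex whose ordered vertices form the tuple $I$ is written $\sigma_I$. The image of a singular simplex $\sigma$ is written $|\sigma|$.
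\item Differential forms are smooth and complex valued.
\item The numbering of statements in \cite{Bekki} is that of the arXiv version.
\end{itemize}

\subsection{The sheaves $\msF_d$ and $\msF_d^{\Xi}$}

Let $E=\sum_j y_j\,\partial/\partial y_j$ be the Euler vector field on $\C^g$, and let
\[
\omega=\sum_{j=1}^g(-1)^{j-1}y_j\,dy_1\wedge\dots\wedge\widehat{dy_j}\wedge\dots\wedge dy_g
\]
be its contraction with $dy_1\wedge\dots\wedge dy_g$. Then $A^*\omega=\det(A)\,\omega$ for every matrix $A$, and $\omega$ restricts to $dt$ on $\Delta$. Hence
\begin{equation}\label{eq:omega}
\sigma_{(\xi_1,\dots,\xi_g)}^*\,\omega=\det(\xi_1,\dots,\xi_g)\,dt\qquad(\xi_1,\dots,\xi_g\in\C^g).
\end{equation}

Let $\pi:\Yo\to\mathbb{P}^{g-1}(\C)$ be the projection. For $d\geq0$ put $\msF_d=\pi^{-1}\Omega^{g-1}(-d)$. Here the sections of $\Omega^{g-1}(-d)$ over an open set are the forms $f\omega$, with $f$ holomorphic and homogeneous of degree $-g-d$ on the cone over that set.

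\begin{lem}\label{lem:sheaf}
\begin{enumerate}
\item For every open $V\subset\Yo$, the group $\msF_d(V)$ consists of the forms $f\omega$ with $f$ holomorphic on $V$ and $Ef=-(g+d)f$.
\item Sections of $\msF_0$ are closed forms, and their pull-back to any complex linear hyperplane is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) may be checked on stalks. At a point where, say, $y_1\neq0$, both kinds of germs are given by $f=y_1^{-g-d}h(y_2/y_1,\dots,y_g/y_1)$ with $h$ a holomorphic germ.

(2) We have $d(f\omega)=(Ef+gf)\,dy_1\wedge\dots\wedge dy_g=0$. A linear hyperplane is tangent to $E$, and $dy_1\wedge\dots\wedge dy_g$ pulls back to zero on it. Hence so does $\omega$.
\end{proof}

We let $\gamma\in SL_g(\Z)$ act on $\Yo$ by $y\mapsto\tp{\gamma}^{-1}y$. The rule $\gamma s=(\tp{\gamma})^*s$ makes $\msF_d$ an equivariant sheaf. Let $\Xi$ be the set of $Q\in GL_g(\Q)$ whose characteristic polynomial is irreducible over $\Q$. The equivariant sheaf $\msF_d^{\Xi}$ is defined by
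\[
\msF_d^{\Xi}(V)=\Map(\Xi,\msF_d(V)),\qquad(\gamma s)(Q)=\gamma\big(s(\gamma^{-1}Q\gamma)\big).
\]
The evaluation $\ev_Q:\msF_d^{\Xi}\to\msF_d$ is equivariant for the centralizer $\Gamma_Q$ of $Q$ in $SL_g(\Z)$.

\subsection{Equivariant cohomology}

For a subgroup $G\subset SL_g(\Z)$, let $H^q(\Yo,G,-)$ be the derived functors of $\msF\mapsto\msF(\Yo)^G$ on $G$-equivariant sheaves. We use the same symbol for the hypercohomology of complexes, which is invariant under quasi-isomorphisms. For $\alpha\in X$ and $I=(\alpha_0,\dots,\alpha_q)\in X^{q+1}$, put
\[
V_{\alpha}=\{y\in\C^g\mid\re\brk{\alpha,y}>0\},\qquad V_I=V_{\alpha_0}\cap\dots\cap V_{\alpha_q}.
\]
The sets $V_{\alpha}$ cover $\Yo$, and $V_{\gamma I}=\tp{\gamma}^{-1}V_I$. We need three general facts.
\begin{enumerate}
\item[(H1)] For a complex $\msK^{\bullet}$ of equivariant sheaves in degrees $\geq0$, there is a map
\[
\kappa:H^q\big(\msK^{\bullet}(\Yo)^G\big)\longrightarrow H^q(\Yo,G,\msK^{\bullet}),
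\]
natural in $\msK^{\bullet}$ and compatible with restriction to subgroups. It is bijective if $H^p(\Yo,G,\msK^n)=0$ for all $p>0$ and all $n$ \cite[Sections 5.7 and 10.5]{Weibel}.
\item[(H2)] There is a spectral sequence $H^a(G,H^b(\Yo,\msF))\Rightarrow H^{a+b}(\Yo,G,\msF)$ \cite[Th\'eor\`eme 5.2.1]{Tohoku}.
\item[(H3)] The sheaves $\msC^q(\msF):V\mapsto\prod_{I\in X^{q+1}}\msF(V\cap V_I)$, with the differential $(\delta s)_J=\sum_i(-1)^is_{J^{(i)}}$, form a resolution of $\msF$ \cite[II, Th\'eor\`eme 5.2.1]{Godement}.
\end{enumerate}

An \emph{invariant \v{C}ech $q$-cocycle} is a family of sections $s_I\in\msF(V_I)$, $I\in X^{q+1}$, with $\delta s=0$ and $s_{\gamma I}=\gamma s_I$ for all $\gamma\in G$. By (H1) and (H3) it has a class $[s]\in H^q(\Yo,G,\msF)$. The formation of $[s]$ commutes with morphisms of sheaves and with restriction to subgroups.

\section{Construction of the Shintani-Barnes cocycle}\label{sect:cocycle}

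\subsection{Cones and the exponential perturbation}

For $I=(\alpha_1,\dots,\alpha_g)\in X^g$ and $Q\in\Xi$, put $C_I=\sum_j\Rpos\alpha_j$ and
\[
C_I^Q=\{x\in\R^g\mid\exp(\epsilon Q)x\in C_I\text{ for all sufficiently small }\epsilon>0\}.
\]
Directly from the definition, $C_I^Q$ lies in the closure $\overline{C}_I$, and
\begin{equation}\label{eq:cone equiv}
\gamma\, C_I^Q=C_{\gamma I}^{\gamma Q\gamma^{-1}}\qquad(\gamma\in SL_g(\Z)).
\end{equation}

We identify $S=(\R^g\setminus\{0\})/\Rpos$ with the unit sphere, orient it by $\omega$, and let $r:\R^g\setminus\{0\}\to S$ be the projection. Characteristic functions of cones are also regarded as functions on $S$.

\begin{lem}\label{lem:test}
Let $I\in X^g$ with $0\notin|\sigma_I|$. For every $(g-1)$-form $\eta$ on $S$,
\[
\int_{\sigma_I}r^*\eta=\sgn(I)\int_S\one_{C_I}\,\eta .
\]
\end{lem}

\begin{proof}
If $\sgn(I)=0$, then $r\circ\sigma_I$ maps into a sphere of smaller dimension, and both sides vanish. Otherwise it maps the interior of $\Delta$ diffeomorphically onto $r(C_I)$. By \eqref{eq:omega} and $r^*(\omega|_S)=|x|^{-g}\omega$, it multiplies the orientation by $\sgn(I)$.
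\end{proof}

\begin{lem}\label{lem:pert}
Let $I_1,\dots,I_n$ be bases of $\Q^g$, let $a_1,\dots,a_n,c\in\R$, and let $x\in\R^g\setminus\{0\}$. If $\sum_ja_j\one_{C_{I_j}}=c$ almost everywhere near $x$, then $\sum_ja_j\one_{C_{I_j}^Q}(x)=c$ for every $Q\in\Xi$.
\end{lem}

\begin{proof}
Let $\beta\in X$. Since the characteristic polynomial of $Q$ is irreducible, the vectors $\tp{Q}^l\beta$, $l\geq0$, span $\Q^g$. Hence the power series
\[
\brk{\beta,\exp(\epsilon Q)x}=\sum_{l\geq0}\brk{\tp{Q}^l\beta,x}\,\frac{\epsilon^l}{l!}
\]
is not identically zero, and it has a constant non-zero sign for small $\epsilon>0$. Apply this to the finitely many rational hyperplanes spanned by the facets of the cones $C_{I_j}$. We find that $\exp(\epsilon Q)x$ stays in one open chamber of their complement for small $\epsilon>0$. On that chamber $\one_{C_{I_j}}$ is constant, with value $\one_{C_{I_j}^Q}(x)$. The chamber meets every neighborhood of $x$ in a set of positive measure, and the lemma follows.
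\end{proof}

\subsection{The cocycle}

\begin{dfn}[\cite{Bekki}]
Let $d\geq1$, $I\in X^g$, and $Q\in\Xi$. Put $\psi_{d,I}^Q=0$ if $\sgn(I)=0$, and otherwise
\[
\psi_{d,I}^Q(y)=\sgn(I)\sum_{x\in C_I^Q\cap\Z^g\setminus\{0\}}\frac{1}{\brk{x,y}^{g+d}}\qquad(y\in V_I).
\]
Let $\Psi_d$ be the family whose $I$-component is the map $Q\mapsto\psi_{d,I}^Q\,\omega$.
\end{dfn}

\begin{thm}\label{thm:class}
These series converge absolutely and uniformly on compact subsets of $V_I$, and $\Psi_d$ is an $SL_g(\Z)$-invariant \v{C}ech cocycle with values in $\msF_d^{\Xi}$. It therefore defines a class
\[
[\Psi_d]\in H^{g-1}(\Yo,SL_g(\Z),\msF_d^{\Xi}).
\]
\end{thm}

\begin{proof}
For $y$ in a compact subset of $V_I$ and $x\in\overline{C}_I$, we have $\re\brk{x,y}\geq c|x|$ with a constant $c>0$. So the series is dominated by a multiple of $\sum_{x\neq0}|x|^{-g-d}<\infty$, and $\psi_{d,I}^Q\,\omega\in\msF_d(V_I)$ by Lemma~\ref{lem:sheaf}.

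By \eqref{eq:cone equiv} we have $\psi_{d,I}^Q(\tp{\gamma}y)=\psi_{d,\gamma I}^{\gamma Q\gamma^{-1}}(y)$ for $\gamma\in SL_g(\Z)$. As $\omega$ is invariant, so is $\Psi_d$.

Now let $J\in X^{g+1}$ with $V_J\neq\emptyset$. Then $|\sigma_J|$ lies in an open half-space $\{x\mid\brk{x,\re y}>0\}$, so it avoids $0$. For every $(g-1)$-form $\eta$ on $S$ the form $r^*\eta$ is closed, and thus $\int_{\partial\sigma_J}r^*\eta=0$. By Lemma~\ref{lem:test}, this means that $\sum_i(-1)^i\sgn(J^{(i)})\one_{C_{J^{(i)}}}=0$ almost everywhere. Lemma~\ref{lem:pert} then gives
\[
\sum_{i=0}^g(-1)^i\sgn(J^{(i)})\,\one_{C_{J^{(i)}}^Q}(x)=0\qquad\text{for all }x\neq0 .
\]
So the terms of $\sum_i(-1)^i\psi_{d,J^{(i)}}^Q$ cancel for each $x$, that is, $(\delta\Psi_d)_J=0$.
\end{proof}

\section{Integration}\label{sect:int}

\subsection{Number fields}\label{subsect:nf}

Let $F$ be a number field of degree $g$ with embeddings $\tau_1,\dots,\tau_g:F\to\C$. Let $\mcO$ be an order of $F$, let $\mfa$ be a proper fractional $\mcO$-ideal, and let $w=\tp{(w_1,\dots,w_g)}$ be a $\Z$-basis of $\mfa$. Put $w^{(i)}=\tau_i(w)\in\C^g$.

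We identify $\R^g$ with $F_{\R}=F\otimes\R$ by $x\mapsto\brk{x,w}$. Then $\Z^g=\mfa$, $X=F^{\times}$, and $\tau_i(x)=\brk{x,w^{(i)}}$. The norm is $N(x)=\prod_i\tau_i(x)$, and we put
\[
T=F_{\R}^{\times}=\{x\in\R^g\mid N(x)\neq0\}.
\]
An element $u\in F$ acts on $\R^g$ by multiplication, and the transpose of this matrix satisfies
\begin{equation}\label{eq:eigen}
\tp{u}\,w^{(i)}=\tau_i(u)\,w^{(i)}.
\end{equation}
Fix $\theta\in F^{\times}$ with $F=\Q(\theta)$, and let $Q\in\Xi$ be the matrix of $\theta$. The group $\Gamma=\mcO_+^{\times}$ of totally positive units becomes a subgroup of $\Gamma_Q$. By Dirichlet's unit theorem it embeds in $T/\Rpos$ as a discrete cocompact subgroup. In particular, it acts freely and properly discontinuously on $T$ and on $T/\Rpos$.

Let $w^*$ be the dual basis of $w$ for the trace form, and put $N_{w^*}(y)=\prod_i\brk{\tau_i(w^*),y}$. The duality says that the matrix with rows $\tau_i(w^*)$ is inverse to the matrix with columns $w^{(i)}$. Hence
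\begin{equation}\label{eq:dual norm}
N_{w^*}\big(c_1w^{(1)}+\dots+c_gw^{(g)}\big)=c_1\cdots c_g .
\end{equation}
By \eqref{eq:eigen} this polynomial is $\Gamma$-invariant. Multiplication by $N_{w^*}^k$ is therefore a $\Gamma$-equivariant morphism $\msF_{kg}\to\msF_0$.

\subsection{A family of simplices}

For $x\in T$ and $t\in\Delta$, define
\[
m(x,t)=\sum_{i=1}^g\frac{t_i}{\tau_i(x)}\,w^{(i)},\qquad\text{so that}\qquad\brk{\alpha,m(x,t)}=\sum_{i=1}^gt_i\,\tau_i(\alpha/x)\quad(\alpha\in\R^g).
\]
In particular $\brk{x,m(x,t)}=1$, so $m$ maps $T\times\Delta$ to $\Yo$. By \eqref{eq:eigen} it is $\Gamma$-equivariant, the action on $\Delta$ being trivial. For $\alpha\in T$ and $I=(\alpha_0,\dots,\alpha_q)\in X^{q+1}$, put
\[
U_{\alpha}=\{x\in\R^g\mid\re\tau_i(x/\alpha)>0\text{ for all }i\},\qquad U_I=U_{\alpha_0}\cap\dots\cap U_{\alpha_q}.
\]
These are convex open cones in $T$. Since $\re z$ and $\re z^{-1}$ have the same sign, we have
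\begin{equation}\label{eq:U}
x\in U_{\alpha}\iff\alpha\in U_x,\qquad\qquad x\in U_I\iff m(\{x\}\times\Delta)\subset V_I .
\end{equation}
We call $I$ \emph{admissible} if $U_I\neq\emptyset$. In that case $|\sigma_I|\subset U_x\subset T$ for every $x\in U_I$.

For $q\geq0$ and an open set $V\subset\Yo$, let $\msB^q(V)$ be the space of $(g-1+q)$-forms on $m^{-1}(V)$ whose pull-back to each wall $\{t_i=0\}$ of $T\times\Delta$ is zero. With the exterior derivative, $\msB^{\bullet}$ is a complex of $\Gamma$-equivariant sheaves on $\Yo$. The wall $\{t_i=0\}$ is mapped by $m$ into the hyperplane spanned by the $w^{(j)}$ with $j\neq i$. So Lemma~\ref{lem:sheaf}~(2) shows that pull-back is a morphism of complexes
\[
m^*:\msF_0\longrightarrow\msB^{\bullet}.
\]

Let $\int_{\Delta}$ denote integration along the fibers of $T\times\Delta\to T$. It sends $f\,\eta\wedge dt$ to $\big(\int_{\Delta}f\,dt\big)\eta$ when $\eta$ is a form on $T$, and it kills the terms of lower degree in the $dt_i$. By Stokes' formula it commutes with $d$ on forms which pull back to zero on the walls.

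In particular, let $I$ be admissible and $s\in\msF_0(V_I)$. Then $\int_{\Delta}m^*s$ is a closed $0$-form on the convex set $U_I$, so it is constant. We denote its value by
\begin{equation}\label{eq:intQI}
\int_{Q,I}s=\int_{\{x\}\times\Delta}m^*s\qquad(\text{for any }x\in U_I).
\end{equation}

\subsection{A partition of unity}\label{subsect:pou}

Say that $x,x'\in T$ are \emph{close} if $|\arg\tau_i(x/x')|<\pi/4$ for all $i$. This relation is open, symmetric, and $\Gamma$-invariant. Every point of $T$ is close to a point of $X$. Hence $T/\Gamma$ has a locally finite smooth partition of unity whose members are the push-forwards of compactly supported functions $f_j$ on $T$, where all points of $\supp f_j$ are close to some $\beta_j\in X$. Put
\[
\varphi_{\alpha}(x)=\sum_{(\gamma,j):\ \gamma\beta_j=\alpha}f_j(\gamma^{-1}x)\qquad(\alpha\in X).
\]
This is a locally finite partition of unity on $T$. It satisfies $\varphi_{\gamma\alpha}(\gamma x)=\varphi_{\alpha}(x)$, and all points of $\supp\varphi_{\alpha}$ are close to $\alpha$.

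For $I=(\alpha_0,\dots,\alpha_q)$, put $\varphi_I=\varphi_{\alpha_0}\,d\varphi_{\alpha_1}\wedge\dots\wedge d\varphi_{\alpha_q}$. This form is supported in $U_I$. From $\sum_{\alpha}\varphi_{\alpha}=1$ and $\sum_{\alpha}d\varphi_{\alpha}=0$ we obtain, for each $I\in X^{q+1}$,
\begin{equation}\label{eq:whitney}
\sum_{J\in X^{q+2}:\ J^{(i)}=I}\varphi_J=
\begin{cases}
d\varphi_I&\text{if }i=0,\\
0&\text{if }1\leq i\leq q+1.
\end{cases}
\end{equation}

\subsection{The integral map}

\begin{lem}\label{lem:acyclic}
We have $H^p(\Yo,\Gamma,\msB^q)=0$ for $p>0$.
\end{lem}

\begin{proof}
The sheaf $\msB^q$ is a module over the smooth functions on $\Yo$, so $H^b(\Yo,\msB^q)=0$ for $b>0$. By (H2) it remains to show that $H^a(\Gamma,\msB^q(\Yo))=0$ for $a>0$. Let $\varphi$ be the sum of the $\varphi_{\alpha}$ over a set of representatives of $X/\Gamma$. Then $\sum_{\gamma}\gamma\varphi=1$, and the sum is locally finite. A homogeneous cocycle $c:\Gamma^{a+1}\to\msB^q(\Yo)$ is therefore the coboundary of the homogeneous cochain $(\gamma_1,\dots,\gamma_a)\mapsto\sum_{\gamma}(\gamma\varphi)\,c(\gamma,\gamma_1,\dots,\gamma_a)$.
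\end{proof}

By this lemma and (H1), the map $\kappa$ is bijective for $\msB^{\bullet}$. Also, the $\Gamma$-invariant forms on $T$ compute $H^q(T/\Gamma,\C)$ by de Rham's theorem.

\begin{dfn}
The \emph{integral map} $\int_Q$ is the composition
\[
H^q(\Yo,\Gamma,\msF_0)\xrightarrow{\ m^*\ }H^q(\Yo,\Gamma,\msB^{\bullet})\xrightarrow{\ \kappa^{-1}\ }H^q\big(\msB^{\bullet}(\Yo)^{\Gamma}\big)\xrightarrow{\ \int_{\Delta}\ }H^q(T/\Gamma,\C).
\]
\end{dfn}

\begin{prop}\label{prop:form}
If $s$ is a $\Gamma$-invariant \v{C}ech $q$-cocycle with values in $\msF_0$, then $\int_Q[s]$ is represented by the form
\[
\sum_{I\in X^{q+1}\ \mathrm{admissible}}\Big(\int_{Q,I}s_I\Big)\varphi_I .
\]
\end{prop}

\begin{proof}
Define an equivariant morphism $W:\msC^q(\msF_0)\to\msB^q$ by
\[
W(s)=\sum_{I\in X^{q+1}}\varphi_I\wedge m^*s_I .
\]
The sum is locally finite, and each term extends smoothly by zero because $\supp\varphi_I\times\Delta\subset m^{-1}(V_I)$ by \eqref{eq:U}. Since the $m^*s_I$ are closed, \eqref{eq:whitney} gives
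\[
W(\delta s)=\sum_i(-1)^i\sum_J\varphi_J\wedge m^*s_{J^{(i)}}=\sum_Id\varphi_I\wedge m^*s_I=dW(s).
\]
So $W$ is a morphism of complexes. Its composition with $\msF_0\to\msC^0(\msF_0)$ is $m^*$, because $\sum_{\alpha}\varphi_{\alpha}=1$. By the naturality of $\kappa$, the class $\kappa^{-1}m^*[s]$ is represented by $W(s)$. Now apply $\int_{\Delta}$ and use \eqref{eq:intQI}.
\end{proof}

\section{Specialization to the zeta values}\label{sect:spec}

\subsection{Cycles with rational vertices}

An \emph{admissible chain} is a finite sum $\Phi=\sum_Ia_I\sigma_I$ with $a_I\in\R$ and $I\in X^g$ admissible. It \emph{represents} a class $\mfz\in H_{g-1}(T/\Gamma,\R)$ if its image in $T/\Gamma$ is a cycle in that class. For a \v{C}ech $(g-1)$-cochain $s$ with values in $\msF_0$, put
\[
s(\Phi)=\sum_Ia_I\int_{Q,I}s_I .
\]

\begin{prop}\label{prop:cycle}
Every $\mfz\in H_{g-1}(T/\Gamma,\R)$ is represented by an admissible chain $\Phi$ such that
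\[
\Big\langle\mfz,\int_Q[s]\Big\rangle=s(\Phi)
\]
for all $\Gamma$-invariant \v{C}ech $(g-1)$-cocycles $s$ with values in $\msF_0$.
\end{prop}

\begin{proof}
Call a smooth singular simplex in $T$ \emph{small} if any two of its points are close. Every homology class of a manifold has a smooth representative \cite[Theorem 18.7]{Lee}. So after barycentric subdivision, $\mfz$ is represented by the image of a real chain $z$ of small simplices. For a small $q$-simplex $\sigma$, define the finite sum
\[
P(\sigma)=\sum_{I\in X^{q+1}}\Big(\int_{\sigma}\varphi_I\Big)\sigma_I .
\]
Only admissible $I$ occur. The map $P$ is $\Gamma$-equivariant, and it commutes with $\partial$ by \eqref{eq:whitney} and Stokes' formula. Put $\Phi=P(z)$. The formula in the statement is then Proposition~\ref{prop:form}, integrated over $z$.

It remains to see that $\Phi$ represents $\mfz$, which is an acyclic carrier argument. For a small simplex $\sigma$, let $K_{\sigma}$ be the convex hull of $|\sigma|$ and of all $\alpha$ such that $\supp\varphi_{\alpha}$ meets $|\sigma|$. If $x\in|\sigma|$, then all these points lie in $U_x$, as $\pi/4+\pi/4=\pi/2$. Hence $K_{\sigma}\subset T$. Moreover $K_{\sigma}$ contains the simplices of $P(\sigma)$, it contains $K_{\sigma'}$ for each face $\sigma'$ of $\sigma$, and $K_{\gamma\sigma}=\gamma K_{\sigma}$. By induction on the dimension, choose continuous singular chains $h(\sigma)$ in $K_{\sigma}$ with
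\[
\partial h(\sigma)=P(\sigma)-\sigma-h(\partial\sigma).
\]
This is possible because $K_{\sigma}$ is convex and the right hand side is a cycle in $K_{\sigma}$, with coefficient sum zero if $\sigma$ is a point. Since $\Gamma$ acts freely on simplices, we can make one choice in each orbit and extend equivariantly. Then $h$ descends to $T/\Gamma$, where it shows that the image of $P(z)$ is a cycle homologous to the image of $z$.
\end{proof}

\subsection{Shintani decomposition}

The compact manifold $M=T/\Rpos\Gamma$ inherits an orientation from $S$, and $T/\Gamma\to M$ is a homotopy equivalence. A continuous map $\chi:T\to\Z$ is constant on components, so it descends to $M$. Let
\[
\mfz_{\chi}\in H_{g-1}(T/\Gamma,\Z)\simeq H_{g-1}(M,\Z)
\]
be the sum of the fundamental classes of the components of $M$, each multiplied by the value of $\chi$ on it.

\begin{prop}\label{prop:domain}
Let $\Phi=\sum_Ia_I\sigma_I$ be any admissible chain representing $\mfz_{\chi}$. Then
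\[
\sum_{\gamma\in\Gamma}\sum_Ia_I\sgn(I)\,\one_{C_I^Q}(\gamma x)=\chi(x)\qquad\text{for all }x\in T.
\]
\end{prop}

\begin{proof}
The sum $D=\sum_{\gamma}\sum_Ia_I\sgn(I)\one_{C_{\gamma I}}$ is locally finite on $T$, since each $r(|\sigma_I|)$ is a compact subset of $T/\Rpos$. Let $\eta$ be a $(g-1)$-form with compact support in $T/\Rpos\subset S$. The form $\overline{\eta}=\sum_{\gamma}\gamma^*\eta$ descends to $M$. By Lemma~\ref{lem:test} and the definition of $\mfz_{\chi}$,
\[
\int_{T/\Rpos}D\,\eta=\int_{\Phi}r^*\overline{\eta}=\int_M\chi\,\overline{\eta}=\int_{T/\Rpos}\chi\,\eta .
\]
Thus $D=\chi$ almost everywhere on $T$. Apply Lemma~\ref{lem:pert} to the finitely many terms whose cone meets a small neighborhood of $x$. We obtain $\sum_{\gamma}\sum_Ia_I\sgn(I)\one_{C_{\gamma I}^Q}(x)=\chi(x)$. Finally, $C_{\gamma I}^Q=\gamma\, C_I^Q$ by \eqref{eq:cone equiv}, because $\gamma$ commutes with $Q$.
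\end{proof}

\subsection{Values of the zeta functions}

Put $\bm{\varepsilon}(x)=N(x)/|N(x)|$ and
\[
\zeta_{\mcO}(\chi,\mfa^{-1},s)=\sum_{x\in(\mfa\setminus\{0\})/\mcO_+^{\times}}\frac{\chi(x)}{|N(x)|^s}\qquad(\re s>1).
\]
For $k\geq1$, the \emph{specialization map} is the composition
\begin{multline*}
H^{g-1}(\Yo,SL_g(\Z),\msF_{kg}^{\Xi})\xrightarrow{\ \ev_Q\ }H^{g-1}(\Yo,\Gamma,\msF_{kg})\xrightarrow{\ N_{w^*}^k\ }H^{g-1}(\Yo,\Gamma,\msF_0)\\
\xrightarrow{\ \int_Q\ }H^{g-1}(T/\Gamma,\C)\xrightarrow{\ \brk{\mfz_{\chi},\,\cdot\,}\ }\C,
\end{multline*}
where the first arrow includes restriction to $\Gamma$. We abbreviate
\[
c_k=\frac{(k!)^g\det(w^{(1)},\dots,w^{(g)})}{(g+gk-1)!}.
\]

\begin{lem}\label{lem:dirichlet}
If $I\in X^g$ is admissible, then
\[
\int_{Q,I}N_{w^*}^k\,\psi_{kg,I}^Q\,\omega=c_k\sgn(I)\sum_{v\in C_I^Q\cap\Z^g\setminus\{0\}}\frac{1}{N(v)^{k+1}},
\]
and the series converges absolutely.
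\end{lem}

\begin{proof}
Fix $x\in U_I$. Then $\overline{C}_I\setminus\{0\}\subset U_x\subset T$. So $|N(v)|\geq c|v|^g$ on $\overline{C}_I$ for some $c>0$, which gives the absolute convergence. By Theorem~\ref{thm:class} we may integrate over $\{x\}\times\Delta$ term by term. The term of $v$ is the section
\[
s_v=N_{w^*}(y)^k\brk{v,y}^{-g-kg}\,\omega\in\msF_0(V_v).
\]
By \eqref{eq:U}, both $x$ and $v$ lie in $U_v$. So by \eqref{eq:intQI} for the tuple $(v)$, we may integrate $m^*s_v$ over $\{v\}\times\Delta$ instead. There, by \eqref{eq:dual norm} and \eqref{eq:omega},
\[
\brk{v,y}=1,\qquad N_{w^*}(y)=\frac{t_1\cdots t_g}{N(v)},\qquad\omega=\frac{\det(w^{(1)},\dots,w^{(g)})}{N(v)}\,dt .
\]
Dirichlet's integral $\int_{\Delta}(t_1\cdots t_g)^k\,dt=(k!)^g/(g+gk-1)!$ now shows that the term of $v$ contributes $c_k/N(v)^{k+1}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $F$, $\mcO$, $\mfa$, $w$, and $Q$ be as in Section~\ref{subsect:nf}. For every $k\geq1$ and every continuous $\chi:F_{\R}^{\times}\to\Z$,
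\[
\Big\langle\mfz_{\chi},\int_QN_{w^*}^k\,\ev_Q([\Psi_{kg}])\Big\rangle
=\frac{(k!)^g\det(w^{(1)},\dots,w^{(g)})}{(g+gk-1)!}\;\zeta_{\mcO}(\bm{\varepsilon}^{k+1}\chi,\mfa^{-1},k+1).
\]
\end{thm}

\begin{proof}
The class $N_{w^*}^k\ev_Q([\Psi_{kg}])$ is that of the invariant \v{C}ech cocycle $s=(N_{w^*}^k\psi_{kg,I}^Q\,\omega)_I$. By Proposition~\ref{prop:cycle}, the left hand side equals $s(\Phi)$ for some admissible chain $\Phi=\sum_Ia_I\sigma_I$ representing $\mfz_{\chi}$. For any such chain, Lemma~\ref{lem:dirichlet} and Proposition~\ref{prop:domain} give
\begin{equation}\label{eq:final}
\begin{split}
s(\Phi)&=c_k\sum_{v\in(\mfa\setminus\{0\})/\Gamma}\frac{1}{N(v)^{k+1}}\sum_{\gamma\in\Gamma}\sum_Ia_I\sgn(I)\,\one_{C_I^Q}(\gamma v)\\
&=c_k\sum_{v\in(\mfa\setminus\{0\})/\Gamma}\frac{\chi(v)}{N(v)^{k+1}}
=c_k\,\zeta_{\mcO}(\bm{\varepsilon}^{k+1}\chi,\mfa^{-1},k+1).
\end{split}
\end{equation}
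The regrouping into $\Gamma$-orbits is justified by absolute convergence.
\end{proof}

The square of $\det(w^{(1)},\dots,w^{(g)})$ is $D_{\mcO}N\mfa^2$, where $D_{\mcO}$ is the discriminant of $\mcO$ and $N\mfa$ is the index of $\mfa$ relative to $\mcO$. This gives the form of the result stated in the introduction.

\begin{rmk}\label{rmk:compare}
We check that Theorem~\ref{thm:main} is exactly \cite[Theorem 8.3.2]{Bekki}. The class $[\Psi_{kg}]$, the maps $\ev_Q$ and $N_{w^*}^k$, and the oriented cycle $\mfz_{\chi}$ are the same in both papers, so only $\int_Q$ has to be compared.

Bekki calls $I$ \emph{$Q$-admissible} if $V_I$ contains eigenvectors $\lambda_1w^{(1)},\dots,\lambda_gw^{(g)}$, and defines $\int_{Q,I}$ as the integral over the simplex spanned by any such system. If $x\in U_I$, then $\lambda_i=\tau_i(x)^{-1}$ is a possible choice. Conversely, given the $\lambda_i$, replace $\lambda_i$ by $\re\lambda_i$ when $\tau_i$ is real, and replace $\lambda_j$ by $\overline{\lambda_i}$ for each conjugate pair $\tau_j=\overline{\tau_i}$ with $i<j$. The vectors stay in $V_I$, and now $\lambda_i=\tau_i(x)^{-1}$ for some $x\in U_I$. So his notion of admissibility and his $\int_{Q,I}$ agree with ours.

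His specialization sends the class of a \v{C}ech cocycle $s$ to $s(\Phi)$, where $\Phi$ is an integral admissible chain representing $\mfz_{\chi}$ \cite[Remark 8.2.3]{Bekki}. Since \eqref{eq:final} holds for every such $\Phi$, it proves his formula as he states it.

The two specialization maps also agree on all other classes. To make his map well defined, Bekki shows that every class is of the form $[s]$, and that $I\mapsto\int_{Q,I}s_I$ is, up to an invariant coboundary, the restriction of an invariant singular cocycle \cite[Corollaries 4.3.4 and 8.1.4]{Bekki}. His map can therefore be evaluated on the real chain of Proposition~\ref{prop:cycle}, where it equals ours. These two corollaries enter only in this last comparison. Our construction and our proofs do not use them.
\end{rmk}

\end{document}
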